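\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\def\proof{\noindent{\bf Proof\ }}
\def\eproof{\hfill$\Box$\medskip}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\SS{{\mathbb S}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal diffeomorphisms\\ between pinched Hadamard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every homeomorphism between the boundaries at infinity of two pinched Hadamard surfaces extends to a diffeomorphism whose graph is a minimal surface. When the homeomorphism is quasi-symmetric, the extension can be chosen bi-Lipschitz.

Unlike what happens between hyperbolic planes, the bi-Lipschitz extension need not be unique, even for universal covers of closed surfaces.
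\end{abstract}

\section{Introduction}
\subsection{Statement and history}

A diffeomorphism $m:X_1\to X_2$ between Riemannian surfaces is called minimal when its graph is a minimal surface in $X_1\times X_2$. We settle both halves of the asymptotic Plateau problem for such maps in pinched negative curvature. Existence always holds.

\begin{theo}\label{th main}
Let $X_1$ and $X_2$ be pinched Hadamard surfaces.

{\rm (a)} Every quasi-isometric map $f:X_1\to X_2$ is within bounded distance from a bi-Lipschitz minimal diffeomorphism.

{\rm (b)} Every homeomorphism $\varphi:\partial_\infty X_1\to\partial_\infty X_2$ extends continuously to a minimal diffeomorphism $m:X_1\to X_2$.
\end{theo}

Uniqueness, on the other hand, may fail.

\begin{theo}\label{th non unique}
Let $p>2$. A closed Riemann surface of genus $3$ carries two smooth conformal metrics of negative curvature whose lifts $g_1,g_2$ to the unit disc $\DD$ have the following property.

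The identity belongs to an infinite-dimensional family of bi-Lipschitz minimal diffeomorphisms $m:(\DD,g_1)\to(\DD,g_2)$ such that $d(m(z),z)\to0$ at infinity. Their Hopf differentials are in $L^p$.
\end{theo}

Minimal diffeomorphisms between closed hyperbolic surfaces go back to Labourie \cite{Lab} and Schoen \cite{Sch}. On closed surfaces they remain unique in their homotopy class when the curvature is variable, by work of Wan \cite{Wan} and Markovi\'c \cite{Mar21}. Between hyperbolic planes, Bonsante and Schlenker \cite{BS} proved that a quasi-symmetric homeomorphism has exactly one quasi-conformal minimal Lagrangian extension. Their proof takes place in anti-de Sitter space, and its generalization by Labourie and Toulisse \cite{LT} in pseudo-hyperbolic spaces. Both depend on the curvature being constant.

For arbitrary metrics on the disc, Sagman \cite{Sag} proved uniqueness among quasi-conformal minimal diffeomorphisms with $L^1$ Hopf differential. He also showed that integrability cannot be omitted in that generality. Sagman and \v Sari\'c \cite{SaSa} recently pointed out that, in variable negative curvature and without the $L^1$ assumption, both existence and uniqueness were open. Theorems \ref{th main} and \ref{th non unique} answer these two questions for pinched metrics.

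The corresponding problem for harmonic maps was solved by Markovi\'c \cite{Mar17} for the hyperbolic plane and by Benoist and Hulin \cite{BH2}, \cite{BH3} in pinched curvature. See Riestenberg and Smillie \cite{RS} for targets of higher rank. In these works the metric of the source is given, whereas the conformal structure of a minimal surface is one of the unknowns. For asymptotic Plateau problems in a single negatively curved manifold, see Anderson \cite{And} and Bangert and Lang \cite{BL}. Their setting excludes products, which contain flat planes.

\subsection{Definitions and higher dimensions}

A pinched Hadamard manifold is complete, simply connected, of dimension at least $2$, and has sectional curvature in a compact interval of negative numbers. Multiplying both factors of a product by the same number preserves minimality, so we assume
\begin{equation}\label{eq pinching}
-b^2\leq K\leq-1
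\end{equation}
everywhere except in Section \ref{sec example}. A map $f$ is $c$ quasi-isometric, with $c\geq1$, if
$$c^{-1}d(x,x')-c\leq d(f(x),f(x'))\leq c\,d(x,x')+c$$
for all $x,x'$. The quasi-symmetric homeomorphisms $\partial_\infty X_1\to\partial_\infty X_2$ are the boundary values of the quasi-isometric maps.

Distances in $\DD$ refer to the hyperbolic metric $g_0$ of curvature $-1$. For functions on $\DD$, the symbols $\Delta$, $\nabla$ and $dA$ are Euclidean. The harmonic measure of $\SS^1=\partial\DD$ seen from $z$ is denoted by $\omega_z$. A minimal disc is a harmonic map $u$, defined on $\DD$, whose Hopf differential $(u^*g)^{2,0}$ vanishes. Branch points are allowed. The Hopf differential of a minimal diffeomorphism is that of the projection from its graph to $X_1$.

Theorem \ref{th main} will be deduced from a result valid in all dimensions.

\begin{theo}\label{th disc}
Let $Y_1,Y_2$ be Hadamard manifolds satisfying \eqref{eq pinching}, and let $f=(f_1,f_2):\DD\to Y_1\times Y_2$ be a map whose two components are $c$ quasi-isometric.

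Then there exist a minimal disc $h:\DD\to Y_1\times Y_2$ and a bi-Lipschitz homeomorphism $\Psi$ of $\DD$ such that $h$ is within bounded distance from $f\circ\Psi$. This distance and the bi-Lipschitz constant of $\Psi$ are bounded in terms of $b$ and $c$ only.
\end{theo}

Our proof is specific to two factors, because of Lemma \ref{lem barrier}. We make no claim for three factors or more.

\subsection{Structure of the proof}

Theorem \ref{th non unique} is proved in Section \ref{sec example}, independently of the rest. The Jacobi equation along the graph of the identity reduces to a Toeplitz operator on holomorphic quadratic differentials. We choose the metrics so that its symbol concentrates on a discrete set. For a suitable density of this set, the operator is onto and has a large kernel, and the implicit function theorem applies.

For Theorem \ref{th disc} we follow the strategy of Benoist and Hulin in \cite{BH3}. They solve Dirichlet problems on an exhaustion. A key step in controlling the solutions is a uniform exponential bound for the harmonic measure of distant half-spaces, which they get from barriers in the style of Anderson and Schoen \cite{AS}. We prove such a bound on the solutions of bounded Plateau problems, and use it to control their unknown conformal structure.

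There are two estimates. The first one, in Section \ref{sec interior}, keeps the solutions at bounded distance from $f(\DD)$. The second one, in Section \ref{sec measure}, is the bound for harmonic measures. The usual barriers break down where the disc is tangent to a flat. The first estimate prevents the disc from following a flat for long, and this allows us to repair them with a bounded correction.

In Section \ref{sec proof} we show that these two estimates force the boundary parametrizations to converge to a quasi-symmetric homeomorphism. This gives Theorems \ref{th disc} and \ref{th main}(a). Theorem \ref{th main}(b) follows by approximation in Section \ref{sec homeo}.

\section{Convex sets and minimal discs}
\begin{quote}
We collect here the properties of distance functions that will be used to build barriers.
\end{quote}

\subsection{Distance to a convex set}

The first lemma is the comparison theorem for the Riccati equation, together with the inequalities $\tanh1>3/4$ and $\coth1<2$.

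\begin{lemma}\label{lem hessian}
In a Hadamard manifold satisfying \eqref{eq pinching}, let $t$ be the distance to a point, or to a closed convex domain with smooth boundary. Where $t\geq1$, the function $t$ is smooth and
$$\tfrac34\,|v\wedge\nabla t|^2\leq D^2t(v,v)\leq2b\,|v\wedge\nabla t|^2 .$$
\end{lemma}

Let $u=(u_1,u_2):\DD\to Y_1\times Y_2$ be a minimal disc, and let $t_i$ be the distance to a closed convex domain $C_i\subset Y_i$ with smooth boundary. We set
\begin{equation}\label{eq notation}
\begin{gathered}
\lambda=|u_x|^2=|u_y|^2,\qquad \tau_i=t_i\circ u_i,\\
w_i=|Du_i|^2-|\nabla\tau_i|^2\geq0,\qquad w=w_1+w_2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem conformal}
Where $\tau_1,\tau_2\geq1$, one has, for all $a=(a_1,a_2)\in\RR^2$,
\begin{gather}
\tfrac34\,w_i\leq\Delta\tau_i\leq2b\,w_i,\label{eq laplace}\\
(\lambda-w)\,|a|^2\leq|a_1\nabla\tau_1+a_2\nabla\tau_2|^2\leq\lambda\,|a|^2 .\label{eq gram}
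\end{gather}
\end{lemma}
\proof Since $u_i$ is harmonic, \eqref{eq laplace} follows from Lemma \ref{lem hessian}. Let $G$ be the Gram matrix of $\nabla\tau_1,\nabla\tau_2$. The vectors $(\nabla t_1,0)$ and $(0,\nabla t_2)$ are orthonormal and $Du$ has operator norm $\sqrt\lambda$. Hence $\lambda\,{\rm Id}-G$ is non negative. Its trace is $w$, so its eigenvalues lie in $[0,w]$. \eproof

\subsection{Convex hulls}

Let $f$ be as in Theorem \ref{th disc}. Here and in the proof of that theorem, a \emph{constant} is a positive number depending only on $b$ and $c$.

\begin{lemma}\label{lem hull}
There is a constant $c_1$ with the following property. For every non empty compact convex set $A\subset\DD$, some compact convex domain $C_i(A)\subset Y_i$ with smooth boundary contains the $7c$-neighbourhood of $f_i(A)$ and lies in its $c_1$-neighbourhood.
\end{lemma}
\proof By the Morse lemma, the $7c$-neighbourhood of $f_i(A)$ is uniformly quasi-convex. In pinched curvature, the convex hull of a quasi-convex set lies in a uniform neighbourhood of this set \cite[Prop.~2.5.4]{Bow}. Finally, by Greene-Wu smoothing, a compact convex set is contained in a convex domain with smooth boundary that lies in its $2$-neighbourhood, see \cite[\S4.2]{BH3}. \eproof

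\section{A counter-example to uniqueness}\label{sec example}
\begin{quote}
This section contains the proof of Theorem \ref{th non unique}.
\end{quote}

Fix $s$ with $1/p<s<1/2$, and set $\delta(z)=1-|z|^2$, so that $g_0=4\delta^{-2}|dz|^2$. The signs $\lesssim$ and $\asymp$ hide factors that do not depend on the points of $\DD$ involved.

\subsection{The two metrics}

Let $S=\Gamma\backslash\DD$ be closed of genus $3$. Its hyperbolic area is $8\pi$. Choose two disjoint subsets $Z_1,Z_2\subset S$ of three points each. Let $v_i$ be a solution on $S$ of
$$\Delta_{g_0}v_i=2\pi\sum_{a\in Z_i}{\rm Dirac}_a-\tfrac34 ,$$
which exists because the right-hand side has total mass zero. The function $e^{2v_i}$ is smooth. In a holomorphic coordinate $\zeta$ centered at a point of $Z_i$, it is the product of $|\zeta|^2$ by a smooth positive function. For $0<\varepsilon<1$, define
$$g_i=(e^{2v_i}+\varepsilon^2)\,g_0=e^{2\phi_i}g_0 .$$
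The function $\phi_i$ is a convex function of $v_i$ with slope in $[0,1]$, so that $\Delta_{g_0}\phi_i\geq-3/4$. The curvature $-e^{-2\phi_i}(1+\Delta_{g_0}\phi_i)$ of $g_i$ is therefore negative.

We lift everything to $\DD$, write $g_i=\rho_i|dz|^2$, and define $\rho$ by
$$1/\rho=1/\rho_1+1/\rho_2 .$$
Let $\Lambda\subset\DD$ be the preimage of $Z_1\cup Z_2$. When $\varepsilon\to0$, the function $(e^{2v_i}+\varepsilon^2)^{-1}$ stays bounded away from $Z_i$, while its integral near each point of $Z_i$ is asymptotic to a positive multiple of $\log(1/\varepsilon)$. We thus have a weak convergence of $\Gamma$-invariant measures
\begin{equation}\label{eq weak}
\nu_\varepsilon:=\frac{dA}{\log(1/\varepsilon)\,\delta^4\rho}\ \longrightarrow\ \nu_0:=\sum_{a\in\Lambda}\kappa_a\,{\rm Dirac}_a ,
\end{equation}
where the weights $\kappa_a$ are positive and take finitely many values.

\subsection{A Toeplitz operator}

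We shall make repeated use of the Forelli-Rudin estimate \cite[Th.~1.7]{HKZ}: for $t>-1$ and $\gamma>0$,
\begin{equation}\label{eq FR}
\int_\DD\frac{\delta(\zeta)^t}{|1-z\bar\zeta|^{2+t+\gamma}}\,dA(\zeta)\lesssim\delta(z)^{-\gamma}.
\end{equation}
The integrand varies by a bounded factor on hyperbolic balls of fixed radius. Hence \eqref{eq FR} remains true when $dA$ is replaced by $\delta^2d\nu$, for a $\Gamma$-invariant Radon measure $\nu$. For $dA$, it also remains true when one of the factors $|1-z\bar\zeta|$ is replaced by $|z-\zeta|$. Indeed, these two quantities are comparable outside the hyperbolic ball $B(z,1)$, and this ball contributes $\lesssim\delta(z)^{-\gamma}$.

Let $Q$ be the Banach space of holomorphic functions $q$ on $\DD$ with finite norm $\|q\|=\sup\delta^{2-s}|q|$. For $\nu$ as above, \eqref{eq FR} with $t=s$ shows that
$$T_\nu q(z)=\int_\DD\frac{\delta(\zeta)^4\,q(\zeta)}{(1-z\bar\zeta)^4}\,d\nu(\zeta)$$
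defines a bounded operator on $Q$. The same formula sends any measurable $q$ with $\|q\|<\infty$ into $Q$, with the same bound.

\begin{lemma}\label{lem T0}
The operator $T_{\nu_0}:Q\to Q$ has a bounded right inverse and an infinite-dimensional kernel.
\end{lemma}
The proof uses Lagrange series, as in Seip's work \cite{Seip} on sampling and interpolation.

\medskip
\proof Since $\Delta_{g_0}\log\delta=-1$, the function $v_1+v_2-\frac32\log\delta$ is harmonic outside $\Lambda$. It equals $\log|F|$ for a holomorphic function $F$ whose zeros are simple and form the set $\Lambda$. By cocompactness,
$$|F(z)|\asymp\delta(z)^{-3/2}\,d(z,\Lambda),\qquad|F'(a)|\asymp\delta(a)^{-5/2}\quad(a\in\Lambda).$$
As $3/2<2-s$, the product of $F$ by any polynomial belongs to $Q$. It vanishes on $\Lambda$, so it lies in the kernel of $T_{\nu_0}$.

For $a\in\Lambda$, let $L_a(z)=F(z)/(F'(a)(z-a))$. Since $d(z,\Lambda)\lesssim|z-a|/|1-z\bar a|$,
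\begin{equation}\label{eq La}
|L_a(z)|\lesssim\frac{\delta(a)^{5/2}}{\delta(z)^{3/2}\,|1-z\bar a|}.
\end{equation}
Every bounded holomorphic function $\phi$ satisfies $\phi=\sum_a\phi(a)L_a$. To see this, integrate $\phi(\zeta)/(F(\zeta)(\zeta-z))$ along circles $|\zeta|=r$, modified so as to go around small disjoint hyperbolic discs of fixed radius centered on $\Lambda$. These contours have bounded Euclidean length, and $1/F$ tends to $0$ uniformly on them as $r\to1$. The residue theorem gives the formula. The series converges absolutely because $\sum_a\delta(a)^2<\infty$.

Applying this formula to $\xi\mapsto(1-\bar z\xi)^{-4}\,\delta(\zeta)/(1-\bar\zeta\xi)$ at the point $\xi=\zeta$, we get
\begin{equation}\label{eq lagrange}
\frac1{(1-\bar z\zeta)^4}=\sum_{a\in\Lambda}\frac{L_a(\zeta)}{(1-\bar za)^4}\,\frac{\delta(\zeta)}{1-\bar\zeta a}.
\end{equation}
Now let $q\in Q$, and define numbers $q_a$ by
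$$\overline{q_a}=\frac3\pi\int_\DD\delta(\zeta)^3\,\overline{q(\zeta)}\,\frac{L_a(\zeta)}{1-\bar\zeta a}\,dA(\zeta).$$
We use \eqref{eq La} and then \eqref{eq FR} with $t=s-\frac12$ and $\gamma=\frac12-s>0$. They show that the integral of the modulus is $\lesssim\|q\|\,\delta(a)^{2+s}$, which is summable over $\Lambda$. We may thus insert the conjugate of \eqref{eq lagrange} in the reproducing formula \cite[Ch.~1]{HKZ}, and obtain
$$q(z)=\frac3\pi\int_\DD\frac{\delta(\zeta)^2q(\zeta)}{(1-z\bar\zeta)^4}\,dA(\zeta)=\sum_{a\in\Lambda}\frac{q_a}{(1-z\bar a)^4}.$$
Finally, set
$${\cal R}q(z)=\sum_{a\in\Lambda}\frac{q_a}{\kappa_a\,\delta(a)^4}\,L_a(z)\,\frac{\delta(a)}{1-z\bar a}.$$
By \eqref{eq La} and by \eqref{eq FR} for $\nu_0$, with the same $t$ and $\gamma$,
$$|{\cal R}q(z)|\lesssim\|q\|\,\delta(z)^{-3/2}\sum_{a\in\Lambda}\frac{\delta(a)^{s+3/2}}{|1-z\bar a|^2}\lesssim\|q\|\,\delta(z)^{s-2}.$$
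So ${\cal R}$ is a bounded operator on $Q$. Since $\kappa_a\delta(a)^4\,{\cal R}q(a)=q_a$, we have $T_{\nu_0}{\cal R}q=q$. \eproof

\begin{lemma}\label{lem T}
For $\varepsilon$ small enough, $T_{\nu_\varepsilon}:Q\to Q$ also has a bounded right inverse and an infinite-dimensional kernel.
\end{lemma}
\proof We first show that $T_{\nu_\varepsilon}\to T_{\nu_0}$ in operator norm. Let $k(\zeta)$ be the integrand defining $T_\nu q(z)$. By the Cauchy estimates, both $k$ and its hyperbolic gradient are $\lesssim\|q\|\,\delta(\zeta)^{2+s}|1-z\bar\zeta|^{-4}$. Choose a smooth function $\chi$, supported in a closed ball $B$, whose $\Gamma$-translates have sum $1$. By the Ascoli theorem, the convergence \eqref{eq weak} is uniform on bounded sets of $C^1$ test functions supported in $B$. Therefore
$$\Bigl|\int k\,d(\nu_\varepsilon-\nu_0)\Bigr|\leq\sum_{\gamma\in\Gamma}\Bigl|\int(k\circ\gamma)\,\chi\,d(\nu_\varepsilon-\nu_0)\Bigr|\leq o(1)\sum_{\gamma\in\Gamma}\|k\circ\gamma\|_{C^1(B)},$$
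where $o(1)$ depends only on $\varepsilon$. The last sum is $\lesssim\|q\|\,\delta(z)^{s-2}$ by \eqref{eq FR}. This proves the norm convergence.

For small $\varepsilon$, the operator $T_{\nu_\varepsilon}{\cal R}$ is thus invertible, and ${\cal R}(T_{\nu_\varepsilon}{\cal R})^{-1}$ is a right inverse of $T_{\nu_\varepsilon}$. The kernels of $T_{\nu_\varepsilon}$ and $T_{\nu_0}$ are both complements of ${\cal R}(Q)$, so they are isomorphic. \eproof

We now fix such an $\varepsilon$, and write $T=T_{\nu_\varepsilon}$.

\subsection{The Jacobi operator}

Let ${\cal C}^k_\gamma$ be the Banach space of functions $V:\DD\to\CC$ such that the rescaled functions $\zeta\mapsto\delta(z)^{-\gamma}\,V(z+\delta(z)\zeta)$ are bounded in the H\"older space $C^{k,1/2}(\{|\zeta|\leq\frac14\})$, uniformly in $z\in\DD$.

\begin{lemma}\label{lem J}
The operator $JV=\partial_z(\rho\,V_{\bar z})$, from ${\cal C}^2_{1+s}$ to ${\cal C}^0_{s-3}$, has a bounded right inverse and an infinite-dimensional kernel.
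\end{lemma}
\proof Let $q$ be a continuous function with $\|q\|<\infty$ and $Tq=0$. Set $\mu=\bar q/\rho$, so that $|\mu|\lesssim\|q\|\,\delta^s$. The Taylor coefficients of $Tq$ show that $\int\mu(\zeta)\,\zeta^n\,dA=0$ for all $n\geq0$. The Cauchy transform of $\mu$ can therefore be written in two ways,
$$V_q(z)=\frac1\pi\int_\DD\frac{\mu(\zeta)}{z-\zeta}\,dA(\zeta)=\frac1\pi\int_\DD\frac{\mu(\zeta)}{z-\zeta}\Bigl(\frac{\delta(z)}{1-\bar z\zeta}\Bigr)^3dA(\zeta),$$
because the difference of the two kernels is holomorphic in $\zeta$ near $\overline\DD$. This is the classical treatment of infinitesimally trivial Beltrami coefficients. The first expression gives $(V_q)_{\bar z}=\mu$, hence $JV_q=\overline{q_{\bar z}}$ in the weak sense. The second one and \eqref{eq FR} give $|V_q|\lesssim\|q\|\,\delta^{1+s}$. If $q_{\bar z}\in{\cal C}^0_{s-3}$, the interior Schauder estimates on the rescaled discs bound $V_q$ in ${\cal C}^2_{1+s}$.

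In particular, $q\mapsto V_q$ injects the kernel of $T:Q\to Q$ into that of $J$.

Now let $\eta\in{\cal C}^0_{s-3}$. The function
$$q_1(z)=\frac1\pi\int_\DD\frac{\overline{\eta(\zeta)}}{z-\zeta}\Bigl(\frac{\delta(\zeta)}{1-z\bar\zeta}\Bigr)^2dA(\zeta)$$
satisfies $(q_1)_{\bar z}=\bar\eta$. By \eqref{eq FR} with $t=s-1$, the norm $\|q_1\|$ is controlled by that of $\eta$. The right inverse of Lemma \ref{lem T} provides $q_0\in Q$ with $Tq_0=-Tq_1$. The map $\eta\mapsto V_{q_0+q_1}$ is a bounded right inverse of $J$. \eproof

\subsection{Proof of Theorem \ref{th non unique}}

For $V$ small in ${\cal C}^2_{1+s}$, let $m(z)=z+V(z)$. This is a proper map of $\DD$ to itself, whose differential is uniformly close to the identity, and $\delta\circ m\asymp\delta$. It is therefore a diffeomorphism, which is bi-Lipschitz from $g_1$ to $g_2$.

Put $\alpha=\rho_2(m)|m_z|^2$ and $\beta=\rho_2(m)|m_{\bar z}|^2$. The area density of the graph of $m$ is
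$$\sqrt{(\rho_1+\alpha+\beta)^2-4\alpha\beta}=\sqrt{(\rho_1+\alpha-\beta)^2+4\rho_1\beta}.$$
The term $\rho_1+\alpha-\beta$ is the density of the K\"ahler form of the product, so subtracting it does not change the Euler-Lagrange equation. What remains is $2\rho\,|V_{\bar z}|^2$, up to terms of order three in $(V,DV)$. Hence the graph is minimal if and only if ${\cal M}(V)=0$, where the Euler-Lagrange operator ${\cal M}$ satisfies ${\cal M}(0)=0$ and $D{\cal M}(0)$ is a non zero multiple of $J$.

On the rescaled discs, ${\cal M}(V)$ is a smooth function of the point and of the $2$-jet of $V$, which vanishes on the zero jet. By cocompactness, its derivatives are bounded independently of the disc. Since $\delta^s\leq1$, it follows that ${\cal M}$ is a smooth map from a neighbourhood of $0$ in ${\cal C}^2_{1+s}$ to ${\cal C}^0_{s-3}$. By Lemma \ref{lem J} and the implicit function theorem, ${\cal M}^{-1}(0)$ is, near $0$, a Banach manifold of infinite dimension.

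For these solutions, both $d(m(z),z)$ and the Beltrami coefficient of $m$ are $\lesssim\delta(z)^s$. So is the pointwise norm of the Hopf differential. Finally, $\delta^{sp}$ is integrable for the hyperbolic area because $sp>1$. \eproof

\section{Proof of Theorem \ref{th disc}}\label{sec proof}
\begin{quote}
We derive Theorems \ref{th disc} and \ref{th main}(a) from Propositions \ref{prop trap} and \ref{prop measure}, whose proofs occupy the next two sections.
\end{quote}

\subsection{Bounded Plateau problems}

Let $Y=Y_1\times Y_2$. For $R\geq1$, let $B_R\subset\DD$ be the closed ball with center $0$ and radius $R$, and let $x_R(\theta)\in\partial B_R$ be the point in the direction $\theta\in\SS^1$. Choose a smooth embedding $\gamma_R:\SS^1\to Y$ such that
$$d(\gamma_R(\theta),f(x_R(\theta)))\leq7c\quad\hbox{for all $\theta$.}$$
To get one, cut $\partial B_R$ into arcs of length at most $1$, join the images of their endpoints by geodesics, and perturb the resulting loop, using $\dim Y\geq4$.

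The manifold $Y$ has bounded curvature and infinite injectivity radius. By Morrey's solution of the Plateau problem \cite{Mor}, there is a minimal disc $u_R$, continuous on $\overline\DD$, such that $u_R=\gamma_R\circ\psi_R$ on $\SS^1$ for some continuous monotone map $\psi_R:\SS^1\to\SS^1$ of degree one. After composing with a M\"obius transformation, we may assume that $\psi_R$ fixes the three cube roots of unity.

\begin{prop}\label{prop trap}
There is a constant $c_2$ such that, for all $R$ and all $z\in\overline\DD$, some point $p_R(z)\in B_R$ satisfies $d(u_R(z),f(p_R(z)))\leq c_2$.
\end{prop}

We fix such points $p_R(z)$. For a closed hyperbolic half-plane $P\subset\DD$, let
$$E_R(P)=\{\theta\in\SS^1\mid x_R(\psi_R(\theta))\in P\}.$$

\begin{prop}\label{prop measure}
There are constants $c_3$ and $\alpha$ such that, for all $R$, all $P$ and all $z\in\DD$,
$$\omega_z(E_R(P))\leq c_3\,e^{-\alpha\,d(p_R(z),P)}.$$
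\end{prop}

In particular, there is a constant $\ell$ such that
\begin{equation}\label{eq ell}
\omega_z(E_R(P))\geq1/4\quad\Longrightarrow\quad d(p_R(z),P)\leq\ell .
\end{equation}

\subsection{Existence of a limit}

\begin{lemma}\label{lem bounded}
The maps $p_R$ are bounded on compact subsets of $\DD$, uniformly in $R$.
\end{lemma}
\proof Let $I_1,I_2,I_3$ be the arcs cut out by the cube roots of unity. Let $P_k$ be the half-plane bounded by a diameter and whose arc at infinity has the same midpoint as $I_k$. Then $E_R(P_k)\supset I_k$, so $p_R(0)$ is within distance $\ell$ from each $P_k$. These three half-planes have no common point at infinity. Hence $p_R(0)$ is bounded.

Now let $d(z,z')\leq\log2$, so that $\omega_{z'}\geq\frac12\,\omega_z$. It suffices to show that $d(p_R(z),p_R(z'))\leq2\ell$. If these two points are distinct, their bisector bounds two half-planes. One of them, say $P$, satisfies $\omega_z(E_R(P))\geq1/2$. By \eqref{eq ell}, both points are within distance $\ell$ from $P$. But one of them is at distance $\frac12\,d(p_R(z),p_R(z'))$ from $P$. \eproof

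The harmonic maps $u_R$ are thus locally uniformly bounded. Cheng's gradient estimate \cite{Cheng} and the Schauder estimates give a sequence $R\to\infty$ along which they converge, locally in $C^2$, to a minimal disc $h$. By Helly's theorem, we may also assume that lifts of the maps $\psi_R$ to $\RR$ converge pointwise. The limit defines a monotone map $\psi:\SS^1\to\SS^1$, which is not yet known to be continuous or injective.

For $z\in\DD$, let $p(z)$ be a cluster value of $p_R(z)$ along this sequence. Then
\begin{equation}\label{eq h p}
d(h(z),f(p(z)))\leq c_2+2c .
\end{equation}

\subsection{The boundary map}

For a closed arc $I\subset\SS^1$, let $\psi[I]$ denote the limit of the arcs $\psi_R(I)$.

\begin{lemma}\label{lem arcs}
There is a constant $\eta$ such that $\omega_z(I)=1/4$ implies $\omega_{p(z)}(\psi[I])\geq\eta$.
\end{lemma}
\proof Choose $\eta<1$ so that a half-plane whose arc at infinity has $\omega_x$-measure less than $\eta$ is at distance more than $\ell$ from $x$. Suppose that $\omega_{p(z)}(\psi[I])<\eta$. Then some half-plane $P$ with $d(p(z),P)>\ell$ contains $\psi[I]$ in the interior of its arc at infinity. For large $R$ in our sequence we have $I\subset E_R(P)$, hence $d(p_R(z),P)\leq\ell$. This is a contradiction. \eproof

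\noindent{\bf Proof of Theorem \ref{th disc}\ } Say that four points of $\SS^1$ form a square with center $z$ if they cut $\SS^1$ into four arcs of $\omega_z$-measure $1/4$. By Lemma \ref{lem arcs}, their images under $\psi$ cut $\SS^1$ into four arcs of $\omega_{p(z)}$-measure at least $\eta$. Any two distinct points belong to a square, so $\psi$ is injective. Moreover, the cross-ratios of the images of squares stay in a compact set of non degenerate values, which depends only on $\eta$.

Send a point of $\SS^1$ and its image to $\infty$ by M\"obius transformations. Then $\psi$ becomes an increasing function on $\RR$. Since $(x-t,x,x+t,\infty)$ is a square, there is a constant $k$ such that
$$\frac1k\leq\frac{\psi(x+t)-\psi(x)}{\psi(x)-\psi(x-t)}\leq k\qquad(x\in\RR,\ t>0).$$
Taking $x=x_0+t/2$ and letting $t\to0$ shows that $\psi$ has no jump at $x_0$. As the point sent to $\infty$ was arbitrary, $\psi$ is a $k$ quasi-symmetric homeomorphism of $\SS^1$. Its Beurling-Ahlfors extension $\Psi$ is bi-Lipschitz for the hyperbolic metric, with a constant depending only on $k$, see \cite[Ch.~IV]{Ahl}.

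A point $z$ lies on both diagonals of a square with center $z$. By the Morse lemma, $\Psi(z)$ is uniformly close to both diagonals of the image quadruple. Seen from $p(z)$, the four vertices of this quadruple are uniformly separated. Hence $d(\Psi(z),p(z))$ is bounded by a constant, and \eqref{eq h p} concludes. \eproof

\subsection{Minimal diffeomorphisms}

Let $u=(u_1,u_2)$ be a conformal harmonic map from a Riemann surface to a product $X_1\times X_2$ of oriented Hadamard surfaces satisfying \eqref{eq pinching}. In a holomorphic coordinate, set $H_i=|\partial u_i|^2$ and $L_i=|\bar\partial u_i|^2$. The singular values of $Du_i$ are $|\sqrt{H_i}\pm\sqrt{L_i}|$. The Hopf differentials of $u_1$ and $u_2$ are opposite, say $\pm q\,dz^2$, and $H_iL_i=|q|^2$. Where $H_i>0$, the Bochner formula \cite{SY} reads
\begin{equation}\label{eq bochner}
\Delta\log H_i=2k_i\,(H_i-L_i),\qquad k_i=-K_{X_i}\circ u_i\in[1,b^2].
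\end{equation}

\begin{lemma}\label{lem H}
Assume that $u_1$ and $u_2$ are orientation preserving diffeomorphisms onto $X_1$ and $X_2$. Then the metrics $\sigma_i=H_i|dz|^2$ are complete, have curvature in $[-b^2,0]$, and satisfy
$$(1+b^2)^{-1}\,\sigma_1\leq\sigma_2\leq(1+b^2)\,\sigma_1 .$$
\end{lemma}
\proof We have $L_i<H_i$. The metric $4\sigma_i$ dominates the pull-back of the metric of $X_i$, so it is complete. By \eqref{eq bochner}, the curvature of $\sigma_i$ is $-k_i(1-L_i/H_i)$. Since $L_2\leq|q|\leq H_1$, the function $v=\log(H_2/H_1)$ satisfies
$$\Delta_{\sigma_1}v\geq2\,(e^v-1-b^2).$$
On a complete surface with curvature bounded below, the Cheng-Yau maximum principle \cite{CY} turns this inequality into $e^v\leq1+b^2$. The other bound is symmetric. \eproof

\noindent{\bf Proof of Theorem \ref{th main}(a)\ } By the Schwarz lemma of Ahlfors and Yau \cite{Yau}, a uniformization $f_1:\DD\to X_1$ is bi-Lipschitz. Apply Theorem \ref{th disc} to $f_1$ and $f_2=f\circ f_1$. The components $h_1,h_2$ of the resulting minimal disc are harmonic and quasi-isometric. Benoist and Hulin \cite{BH4} proved that a harmonic quasi-isometric map between pinched Hadamard surfaces is a quasi-conformal diffeomorphism. Therefore $m=h_2\circ h_1^{-1}$ is a minimal diffeomorphism. It is within bounded distance from $f$, because $h_i$ is within bounded distance from $f_i\circ\Psi$.

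Orient $X_i$ by means of $h_i$. By quasi-conformality, both singular values of $Dh_i$ are comparable to $\sqrt{H_i}$. Lemma \ref{lem H} then shows that $m$ is bi-Lipschitz. \eproof

\section{Interior estimates}\label{sec interior}
\begin{quote}
We prove Proposition \ref{prop trap}, which keeps the discs $u_R$ close to the image of $f$.
\end{quote}

\subsection{A non convex barrier}

The set $(C_1\times Y_2)\cup(Y_1\times C_2)$ in the next lemma is far from being convex, yet it traps minimal discs. The use of barriers that are convex only in trace along $2$-planes is classical, see for instance \cite{HL}.

\begin{lemma}\label{lem barrier}
Let $C_i\subset Y_i$ be closed convex domains with smooth boundaries. Let $u$ be a minimal disc, continuous on $\overline\DD$, with
$$u(\SS^1)\subset(C_1\times Y_2)\cup(Y_1\times C_2).$$
Then $\min_i d(u_i(z),C_i)\leq4$ for every $z\in\overline\DD$.
\end{lemma}
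\proof With the notation \eqref{eq notation}, set
$$a_i=e^{-\tau_i/4},\qquad F=a_1+a_2,\qquad N=a_1\nabla\tau_1+a_2\nabla\tau_2=-4\nabla F .$$
Since $F\geq1$ on $\SS^1$, the open set $U=\{F<e^{-1/4}\}$ is relatively compact in $\DD$. On $U$ we have $\tau_1,\tau_2>1$.

Consider a point of $U$ where, say, $a_1\geq a_2$. By \eqref{eq gram}, we have $|\nabla\tau_2|^2\leq\lambda\leq w+|N|^2/a_1^2$. Moreover,
$$a_1|\nabla\tau_1|^2=|N-a_2\nabla\tau_2|^2/a_1\leq2|N|^2/a_1+2a_2\lambda .$$
Hence $a_1|\nabla\tau_1|^2+a_2|\nabla\tau_2|^2\leq3a_2w+5|N|^2/a_1$. Using \eqref{eq laplace}, we obtain
\begin{align*}
\Delta F&=\sum_ia_i\Bigl(\frac{|\nabla\tau_i|^2}{16}-\frac{\Delta\tau_i}4\Bigr)\\
&\leq\frac1{16}\Bigl(3a_2w+\frac{5|N|^2}{a_1}\Bigr)-\frac3{16}\,a_2w\ \leq\ \frac{10\,|\nabla F|^2}F .
\end{align*}
This says that $F^{-9}$ is subharmonic on $U$. It equals $e^{9/4}$ on $\partial U$ and is larger in $U$, so $U$ is empty. Therefore $\min_i\tau_i\leq1+4\log2<4$. \eproof

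\subsection{Proof of Proposition \ref{prop trap}}

Write $u_R=(u_1,u_2)$. The distance from $u_i$ to the convex set $C_i(B_R)$ of Lemma \ref{lem hull} is subharmonic and vanishes on $\SS^1$, hence everywhere. Given $z$, we can thus find $p_1,p_2\in B_R$ with $d(u_i(z),f_i(p_i))\leq c_1$. It suffices to bound $d(p_1,p_2)$, since we may then take $p_R(z)=p_1$.

Assume that $p_1\neq p_2$. Their bisector cuts $B_R$ into two compact convex sets $A_1\ni p_2$ and $A_2\ni p_1$, and $d(p_i,A_i)\geq\frac12\,d(p_1,p_2)$. Since $A_1\cup A_2$ contains $\partial B_R$, Lemma \ref{lem barrier} applies to $C_i=C_i(A_i)$. For one of the indices $i$, we get
$$\frac{d(p_1,p_2)}{2c}-c\leq d(f_i(p_i),f_i(A_i))\leq4+2c_1 .$$
This is the required bound. \eproof

\section{Upper bound for harmonic measures}\label{sec measure}
\begin{quote}
We construct local barriers on the discs $u_R$, and deduce Proposition \ref{prop measure} from the maximum principle.
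\end{quote}

Fix $R$ and a half-plane $P$. We may assume that $A=P\cap B_R$ is not empty. We use the notation \eqref{eq notation} for $u=u_R$ and $C_i=C_i(A)$, and we set $\tau=\tau_1+\tau_2$. Note that $\tau=0$ on $E_R(P)$.

We need two consequences of Proposition \ref{prop trap}. First, since $f_2$ is quasi-isometric, there is a constant $r\geq7$ such that, for $z,z'\in\overline\DD$,
\begin{equation}\label{eq r}
d(u_2(z),u_2(z'))\leq5\quad\Longrightarrow\quad d(u(z),u(z'))\leq r .
\end{equation}
Second, there is a constant $c_4$ such that, for $i=1,2$,
\begin{equation}\label{eq tau}
c^{-1}d(p_R(z),A)-c_4\leq\tau_i(z)\leq c\,d(p_R(z),A)+c_4 .
\end{equation}
Hence there is a constant $\tau_*$ such that $\tau(z)\geq\tau_*$ implies $\tau_1(z),\tau_2(z)\geq r+1$.

\subsection{Deviation from a gradient line}

Let $y\in Y_2$ with $t_2(y)\geq8$. Let $y'$ be the point at distance $8$ beyond $y$ on the gradient line of $t_2$, and set
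$$g=t_2+d(\cdot,y')-t_2(y').$$
As $t_2$ is $1$-Lipschitz, the function $g$ is non negative. It vanishes at $y$.

\begin{lemma}\label{lem g}
{\rm (1)} If $g(x)\leq1$ and $|t_2(x)-t_2(y)|\leq1$, then $d(x,y)\leq5$.

{\rm (2)} On the ball $B(y,5)$, one has $D^2g(v,v)\leq6b\,|v\wedge\nabla t_2|^2+32b^2\,g\,|v|^2$.
\end{lemma}
\proof (1) The hypotheses give $d(x,y')\leq10$. Let $x'$ be the projection of $x$ on the convex set $\{t_2\leq t_2(y)\}$, so that $d(x,x')\leq1$. The projection of $y'$ on this set is $y$. If $x'\neq y$, the angle at $y$ between $x'$ and $y'$ is thus at least $\pi/2$. Comparison with curvature $-1$ yields
$$\cosh d(x',y)\,\cosh8\leq\cosh d(x',y')\leq\cosh11 .$$
Hence $d(x',y)\leq3+\log2$, and $d(x,y)\leq5$.

(2) By Lemma \ref{lem hessian}, we have $D^2g\leq4b$ on $B(y,6)$. Starting from a point of $B(y,5)$, follow the geodesic in the direction $-\nabla g$ for a length $|\nabla g|/(4b)\leq1$. Since $g\geq0$ at the endpoint, Taylor's formula gives $|\nabla g|^2\leq8b\,g$ at the starting point. As $\nabla d(\cdot,y')=\nabla g-\nabla t_2$, it follows that
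$$|v\wedge\nabla d(\cdot,y')|^2\leq2\,|v\wedge\nabla t_2|^2+16b\,g\,|v|^2 .$$
We conclude by applying Lemma \ref{lem hessian} to $t_2$ and to $d(\cdot,y')$. \eproof

\subsection{Local barriers}

We would like $e^{-\alpha\tau}$ to be superharmonic for small $\alpha$. This fails where $w$ is small compared with $\lambda$. At such points the map $(\tau_1,\tau_2)$ is almost conformal, which suggests correcting $\tau$ by a harmonic function of $(\tau_1,\tau_2)$.

\begin{lemma}\label{lem local}
There is a constant $\alpha_0$ with the following property. Let $z_0\in\DD$ with $\tau(z_0)\geq\tau_*$. Then there are an open set $\Omega\subset\DD$ containing $z_0$, with $\tau>0$ on its closure $\overline\Omega\subset\overline\DD$, and a positive continuous function $\Phi$ on $\overline\Omega$, superharmonic in $\Omega$, such that
$$\Phi(z_0)<1\qquad\hbox{and}\qquad\Phi\geq e^{-\alpha_0(\tau-\tau(z_0))}\ \hbox{ on }\partial\Omega\cap\DD .$$
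\end{lemma}
\proof Let $g$ be the function above for $y=u_2(z_0)$. Set $\hat g=g\circ u_2$, $s_i=\tau_i-\tau_i(z_0)$ and
$$\Omega=\{z\in\DD\mid\hat g(z)<1,\ |s_2(z)|<1\}.$$
By Lemma \ref{lem g}(1) and \eqref{eq r}, we have $d(u,u(z_0))\leq r$ on $\overline\Omega$. In particular $|s_1|\leq r$ and $\tau_1,\tau_2\geq1$ there.

We record three inequalities on $\Omega$. The function
$$\phi(s_1,s_2)=\cosh(\pi s_1/2)\cos(\pi s_2/2)$$
is harmonic on $\RR^2$. By \eqref{eq gram}, the Gram matrix of $\nabla s_1,\nabla s_2$ differs from $\lambda\,{\rm Id}$ by a matrix of norm at most $w$. The chain rule and \eqref{eq laplace} thus give a constant $c_5$ such that
\begin{equation}\label{eq one}
\Delta\bigl(\phi(s_1,s_2)\bigr)\geq-c_5\,w .
\end{equation}
By Lemma \ref{lem g}(2), we have $\Delta\hat g\leq6b\,w+64b^2\,\hat g\,\lambda$. Hence, for every $n>0$,
\begin{equation}\label{eq two}
\Delta\log(1+n\hat g)\leq\frac{n\,\Delta\hat g}{1+n\hat g}\leq6bn\,w+64b^2\lambda .
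\end{equation}
The point is that the coefficient of $\lambda$ does not depend on $n$. Finally, since $Y$ is a Hadamard manifold,
\begin{equation}\label{eq three}
\Delta\,d(u,u(z_0))^2\geq4\lambda .
\end{equation}

Define constants $\kappa$, $n$ and $M$, in this order, by
$$17b^2\kappa r^2=\tfrac12,\qquad\kappa\log(1+n)=\cosh(\pi r/2),\qquad\tfrac34M=c_5+6bn\kappa ,$$
and introduce the correction
$$\chi=\phi(s_1,s_2)-\kappa\log(1+n\hat g)+17b^2\kappa\,d(u,u(z_0))^2 .$$
We have $\chi(z_0)=1$. At a point of $\partial\Omega\cap\DD$, either $|s_2|=1$ or $\hat g=1$. In both cases the first two terms of $\chi$ have a non positive sum, so that $\chi\leq1/2$.

Let $\Theta=M(s_1+s_2)+\chi$. Adding \eqref{eq laplace}, \eqref{eq one}, \eqref{eq two} and \eqref{eq three} with the corresponding coefficients, we get
$$\Delta\Theta\geq4b^2\kappa\,\lambda\quad\hbox{on $\Omega$.}$$
Each term of $\Theta$ has gradient at most a constant times $\sqrt\lambda$, so $|\nabla\Theta|^2\leq c_6\lambda$ for some constant $c_6$. With $\varepsilon=4b^2\kappa/c_6$, the function $\Phi=e^{-\varepsilon(\Theta-1/2)}$ is therefore superharmonic. It has the required properties for $\alpha_0=\varepsilon M$. \eproof

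\subsection{Proof of Proposition \ref{prop measure}}

Let $\omega(z)=\omega_z(E_R(P))$. This harmonic function takes values in $[0,1]$. Since $E_R(P)$ is closed, $\omega$ tends to $0$ at every point of $\SS^1\setminus E_R(P)$, and in particular at every point of $\SS^1$ where $\tau>0$. We claim that
\begin{equation}\label{eq claim}
\omega\,e^{\alpha_0\tau}\leq e^{\alpha_0\tau_*}\quad\hbox{on $\DD$.}
\end{equation}
By \eqref{eq tau} and the inclusion $A\subset P$, this implies the proposition.

Suppose that \eqref{eq claim} fails. Along a maximizing sequence for the bounded function $\omega\,e^{\alpha_0\tau}$, we eventually have $\tau>\tau_*$. Such a sequence cannot accumulate on $\SS^1$, because $\omega$ would tend to $0$. The maximum is thus reached at a point $z_0\in\DD$ with $\tau(z_0)\geq\tau_*$ and $\omega(z_0)>0$.

Let $\Omega$ and $\Phi$ be given by Lemma \ref{lem local}. On $\partial\Omega\cap\DD$, the choice of $z_0$ ensures that
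$$\omega\leq\omega(z_0)\,e^{-\alpha_0(\tau-\tau(z_0))}\leq\omega(z_0)\,\Phi ,$$
while $\omega$ tends to $0$ on $\partial\Omega\cap\SS^1$. By the maximum principle, $\omega\leq\omega(z_0)\,\Phi$ on $\Omega$. At the point $z_0$, this contradicts $\Phi(z_0)<1$. \eproof

This completes the proofs of Theorems \ref{th disc} and \ref{th main}(a).

\section{Arbitrary boundary homeomorphisms}\label{sec homeo}
\begin{quote}
It remains to prove Theorem \ref{th main}(b). We approximate $\varphi$ by quasi-symmetric homeomorphisms and pass to the limit.
\end{quote}

The uniformizations identify both boundaries with $\SS^1$, and we orient the surfaces so that $\varphi$ preserves orientation. Let $(\varphi_n)$ be a sequence of orientation preserving smooth diffeomorphisms of $\SS^1$ converging uniformly to $\varphi$. Each of them is the boundary value of a quasi-isometric map. The proof of Theorem \ref{th main}(a) gives minimal diffeomorphisms $m_n:X_1\to X_2$ that extend continuously by $\varphi_n$, and minimal discs $u_n$ that parametrize their graphs.

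\subsection{Boundary estimates}

\begin{lemma}\label{lem boundary}
If $x_n\in X_1$ converges to $\xi\in\partial_\infty X_1$, then $m_n(x_n)\to\varphi(\xi)$. The same holds along subsequences, and for the inverse maps.
\end{lemma}
\proof Otherwise we may assume that $m_n(x_n)$ converges in $X_2\cup\partial_\infty X_2$ to a point $y\neq\varphi(\xi)$. In a Hadamard surface, a half-plane bounded by a geodesic is a convex domain with smooth boundary.

Choose a half-plane $C_2\subset X_2$ whose open arc at infinity $I_2$ contains $\varphi(\xi)$, and so small that $y$ is not in the closure of its $5$-neighbourhood. Then choose a half-plane $C_1\subset X_1$ whose open arc at infinity $I_1$ satisfies $\xi\notin\overline{I_1}$ and $I_1\cup\varphi^{-1}(I_2)=\partial_\infty X_1$. The last equality also holds for $\varphi_n$ when $n$ is large. Outside a compact set, the graph of $m_n$ then lies in $(C_1\times X_2)\cup(X_1\times C_2)$.

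Lemma \ref{lem barrier}, applied to the restrictions of $u_n$ to large discs, gives
$$\min\bigl(d(x_n,C_1),\,d(m_n(x_n),C_2)\bigr)\leq4 .$$
But both distances exceed $4$ when $n$ is large. \eproof

In particular, the maps $m_n$ and $m_n^{-1}$ are locally uniformly bounded.

\subsection{Local convergence}

\begin{lemma}\label{lem local conv}
Let $x_n\to x$ in $X_1$. Every subsequence of $(m_n)$ has a further subsequence that converges in $C^2$, near $x$, to a local diffeomorphism with minimal graph. The same holds for the inverse maps.
\end{lemma}
\proof Let $z_n\in\DD$ be such that $u_n(z_n)=(x_n,m_n(x_n))$. These points of $X_1\times X_2$ stay in a compact set. Equip $\DD$ with the metric $\sigma_1$ associated to $u_n$ in Lemma \ref{lem H}, and with the base point $z_n$. These surfaces have curvature in $[-b^2,0]$ and infinite injectivity radius. By the Cheeger-Gromov compactness theorem \cite[Ch.~11]{Pet}, a subsequence converges in the pointed $C^{1,1/2}$ topology to a complete connected oriented surface $(S,z_\infty)$.

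By Lemma \ref{lem H}, the harmonic maps $u_n$ are uniformly Lipschitz for these metrics. By elliptic regularity, we may assume that they converge locally in $C^2$ to a conformal harmonic map $u=(u_1,u_2):S\to X_1\times X_2$. This map is smooth in isothermal coordinates. The metric of $S$ is $H_1|dz|^2$, the ratio $H_2/H_1$ is bounded above and below, and $L_i\leq H_i$. It suffices to prove that $L_i<H_i$ at $z_\infty$ for $i=1,2$. Indeed, $m_n$ then converges near $x$ to $u_2\circ u_1^{-1}$.

Suppose for instance that $L_1=H_1$ at some point. Near such a point $q$ does not vanish, and by \eqref{eq bochner} the function $v=\log(H_1/L_1)=2\log(H_1/|q|)\geq0$ satisfies
$$\Delta v=4k_1H_1(1-e^{-v})\leq4b^2H_1\,v .$$
By the strong maximum principle, $L_1=H_1=|q|$ on the whole of $S$. The flat metric $|q|\,|dz|^2$ is then complete. Passing to the universal cover, we may assume that $S=\CC$ and $q=1$. The function $\log H_2$ is now bounded and subharmonic on $\CC$, hence constant, and \eqref{eq bochner} gives $L_2=H_2$.

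Both maps $u_i$ thus have rank one, with Hopf differentials $dz^2$ and $-dz^2$. It follows that $u_1$ depends only on ${\rm Re}\,z$, that $u_2$ depends only on ${\rm Im}\,z$, and that both are non constant geodesics. So the image of $u$ contains the product of a complete geodesic of $X_1$ by a point of $X_2$. Every point of this product is a limit of points of the graphs of the $m_n$. A diagonal argument now contradicts Lemma \ref{lem boundary}. \eproof

\subsection{Proof of Theorem \ref{th main}(b)}

By Lemma \ref{lem local conv}, the differentials of $m_n$ and $m_n^{-1}$ are locally uniformly bounded. Along a subsequence, these maps converge locally uniformly to a homeomorphism $m:X_1\to X_2$ and to its inverse. The same lemma shows that $m$ is a minimal diffeomorphism.

Finally, let $x_k\to\xi\in\partial_\infty X_1$. Choose increasing indices $n_k$ such that $d(m_{n_k}(x_k),m(x_k))\leq1$. By Lemma \ref{lem boundary}, $m(x_k)\to\varphi(\xi)$. Hence $m$ has boundary value $\varphi$. \eproof

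{\small
\begin{thebibliography}{99}
\bibitem{Ahl} L. Ahlfors. \emph{Lectures on quasiconformal mappings}. Van Nostrand, 1966.
\bibitem{And} M. Anderson. Complete minimal varieties in hyperbolic space. \emph{Invent. Math.} 69 (1982).
\bibitem{AS} M. Anderson and R. Schoen. Positive harmonic functions on complete manifolds of negative curvature. \emph{Ann. of Math.} 121 (1985).
\bibitem{BL} V. Bangert and U. Lang. Trapping quasiminimizing submanifolds in spaces of negative curvature. \emph{Comment. Math. Helv.} 71 (1996).
\bibitem{BH2} Y. Benoist and D. Hulin. Harmonic quasi-isometric maps II: negatively curved manifolds. \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{BH3} Y. Benoist and D. Hulin. Harmonic quasi-isometric maps III: quotients of Hadamard manifolds. arXiv:2007.03250.
\bibitem{BH4} Y. Benoist and D. Hulin. Harmonic quasi-isometries of pinched Hadamard surfaces are injective. \emph{Tunis. J. Math.} 4 (2022).
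\bibitem{BS} F. Bonsante and J.-M. Schlenker. Maximal surfaces and the universal Teichm\"uller space. \emph{Invent. Math.} 182 (2010).
\bibitem{Bow} B. Bowditch. Geometrical finiteness with variable negative curvature. \emph{Duke Math. J.} 77 (1995).
\bibitem{Cheng} S.-Y. Cheng. Liouville theorem for harmonic maps. \emph{Proc. Sympos. Pure Math.} 36 (1980).
\bibitem{CY} S.-Y. Cheng and S.-T. Yau. Differential equations on Riemannian manifolds and their geometric applications. \emph{Comm. Pure Appl. Math.} 28 (1975).
\bibitem{HL} F. R. Harvey and H. B. Lawson. $p$-convexity, $p$-plurisubharmonicity and the Levi problem. \emph{Indiana Univ. Math. J.} 62 (2013).
\bibitem{HKZ} H. Hedenmalm, B. Korenblum and K. Zhu. \emph{Theory of Bergman spaces}. Springer, 2000.
\bibitem{Lab} F. Labourie. Surfaces convexes dans l'espace hyperbolique et $\CC P^1$-structures. \emph{J. London Math. Soc.} 45 (1992).
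\bibitem{LT} F. Labourie and J. Toulisse. Quasicircles and quasiperiodic surfaces in pseudo-hyperbolic spaces. \emph{Invent. Math.} 233 (2023).
\bibitem{Mar17} V. Markovi\'c. Harmonic maps and the Schoen conjecture. \emph{J. Amer. Math. Soc.} 30 (2017).
\bibitem{Mar21} V. Markovi\'c. Uniqueness of minimal diffeomorphisms between surfaces. \emph{Bull. London Math. Soc.} 53 (2021).
\bibitem{Mor} C. Morrey. The problem of Plateau on a Riemannian manifold. \emph{Ann. of Math.} 49 (1948).
\bibitem{Pet} P. Petersen. \emph{Riemannian geometry}, third edition. Springer, 2016.
\bibitem{RS} J. M. Riestenberg and P. Smillie. Harmonic maps to Hadamard spaces and a universal higher Teichm\"uller space. arXiv:2511.11469.
\bibitem{Sag} N. Sagman. Minimal diffeomorphisms with $L^1$ Hopf differentials. \emph{Int. Math. Res. Not.} (2024).
\bibitem{SaSa} N. Sagman and D. \v Sari\'c. Holomorphic realizations of pairs of foliations on Riemann surfaces. arXiv:2609.12217.
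\bibitem{Sch} R. Schoen. The role of harmonic mappings in rigidity and deformation problems. In \emph{Complex geometry (Osaka, 1990)}. Dekker, 1993.
\bibitem{SY} R. Schoen and S.-T. Yau. On univalent harmonic maps between surfaces. \emph{Invent. Math.} 44 (1978).
\bibitem{Seip} K. Seip. Beurling type density theorems in the unit disk. \emph{Invent. Math.} 113 (1993).
\bibitem{Wan} T. Wan. Stability of minimal graphs in products of surfaces. In \emph{Geometry from the Pacific Rim}. de Gruyter, 1997.
\bibitem{Yau} S.-T. Yau. A general Schwarz lemma for K\"ahler manifolds. \emph{Amer. J. Math.} 100 (1978).
\end{thebibliography}
}
\end{document}
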